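\documentclass[10pt, a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,framed}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Assumption}{Assumption}
\newtheorem{Definition}{Definition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{Corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}{Remark}
\newtheorem{Example}{Example}

\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\bR}{\mathbb R}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bX}{\mathbb X}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cU}{\mathcal U}
\newcommand{\bbeta}{\boldsymbol\beta}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\vdelta}{\boldsymbol\delta}
\newcommand{\vtau}{\boldsymbol\tau}
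\newcommand{\ve}{\boldsymbol e}
\newcommand{\vf}{\boldsymbol f}
\newcommand{\vh}{\boldsymbol h}
\newcommand{\vv}{\boldsymbol v}
\newcommand{\vw}{\boldsymbol w}
\newcommand{\vy}{\boldsymbol y}
\newcommand{\vz}{\boldsymbol z}

\begin{document}
\title{Sharp convergence rates for spectral methods: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lecu\'e, Li and Shang gave matching high-probability upper and lower bounds on the excess risk of spectral methods in linear regression, with no restriction on the shape of the spectrum or of the signal. We give a short proof of these bounds. Apart from standard concentration inequalities, it rests on two facts: a perturbation bound that follows from the fundamental theorem of calculus, and a comparison of two quadratic forms at each eigenvector of the sample covariance. The proof removes the logarithmic restriction on the sample size and, in the lower bound, the independence of the coordinates. Our regularity condition on the filter is weaker than the contour estimate on which the original proof relies. We also show that the bounds are false if no quantitative condition of this kind is imposed.
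\end{abstract}

This paper concerns the main result of \cite{LLS25}, namely Theorems~1 and~2 and Corollary~1 there. The statements and the formula for the rate are due to the authors of that paper. What is offered here is a new proof, under weaker assumptions.

\section{Introduction}\label{sec:intro}

Consider the linear model
\[
\vy=\bX\bbeta^*+\bxi .
\]
The rows $X_1,\dots,X_N$ of $\bX\in\bR^{N\times p}$ are independent copies of a random vector $X$, and $\bxi\sim\mathcal N(0,\sigma_\xi^2I_N)$ is independent of $\bX$. The matrix $\Sigma=\bE XX^\top$ has eigenvalues $\sigma_1\ge\dots\ge\sigma_p>0$ and orthonormal eigenvectors $\ve_1,\dots,\ve_p$. We put $\sigma_{p+1}=0$ and $\hat\Sigma=\bX^\top\bX/N$. The problem is to determine the order of $\|\Sigma^{1/2}(\hat\bbeta-\bbeta^*)\|_2$ for each triple $(\Sigma,\bbeta^*,\sigma_\xi)$.

\paragraph{Spectral Methods.} The estimators under study replace $\hat\Sigma^{-1}$ in the least squares formula by another function of $\hat\Sigma$.

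\begin{Definition}[Spectral method]
Given $t\ge1$ and a \emph{filter} $\varphi_t:\bR_+\to\bR$, set
\[
\hat\bbeta=\frac1N\varphi_t(\hat\Sigma)\bX^\top\vy .
\]
The \emph{residual function} of this estimator is $\psi_t(x)=1-x\varphi_t(x)$.
\end{Definition}

\begin{Example}\label{ex}
Ridge regression has $\psi_t(x)=1/(1+tx)$. Gradient flow has $\psi_t(x)=e^{-tx}$. Gradient descent with $t$ steps of size $0<\eta<1/8$ has $\psi_t(x)=(1-\eta x)^t$.
\end{Example}

We view $\psi_t$ as a function of the residual of ridge regression. Let $\cI_t=[0,2\sigma_1+t^{-1}]$, let $\cU_t\subset(0,1]$ be its image under $x\mapsto1/(1+tx)$, and define $g_t$ on $\cU_t$ by
\[
\psi_t(x)=g_t\Big(\frac1{1+tx}\Big).
\]

\begin{Assumption}\label{ass:filter}
There are constants $0\le c_1\le C_1$ and $L$ such that:
\begin{itemize}
\item[(i)] $c_1\le(x+t^{-1})\varphi_t(x)\le C_1$ for all $x\in\cI_t$;
\item[(ii)] $g_t$ is of class $C^2$, $|g_t''|\le G$ on $\cU_t$ for some non-increasing $G:(0,1]\to\bR_+$, and
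\[
\sup_{\cU_t}|g_t'|+\int_0^1G(u)\,du\le L .
\]
\end{itemize}
\end{Assumption}

Condition (ii) holds, for instance, when $\sup|g_t'|+\sup|g_t''|\le L$. Ridge regression has $g_t(u)=u$ and gradient flow has $g_t(u)=e^{1-1/u}$. All three methods of Example~\ref{ex} satisfy Assumption~\ref{ass:filter} with constants independent of $t$ (Section~\ref{sec:examples}).

\begin{Remark}[The assumption of \cite{LLS25}]\label{rem:assumption}
In \cite{LLS25} the filter is assumed to satisfy (i) on $[0,8]$, and to be holomorphic so that Cauchy's formula applies on a contour $\cC_t$ (recalled in Section~\ref{sec:contour}). The bias bounds there also use the estimate
\begin{equation}\label{eq:contour}
\oint_{\cC_t}|\psi_t(z)|\,|dz|\le \frac{C'}{t},
\end{equation}
which is stated in \cite[Lemma~3]{LLS25}. It is related to (ii) as follows.
\begin{enumerate}
\item Estimate \eqref{eq:contour} implies (ii) with $L=60C'$ (Proposition~\ref{prop:contour}). Hence every filter to which the original proof applies is covered here. Moreover, every holomorphic filter satisfies (ii) with some finite $L$, and our bounds display their dependence on $L$.
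\item Condition (ii) is strictly weaker. It asks for no analyticity, and it holds for ridge regression, whose integral in \eqref{eq:contour} is of order $t^{-1}\log(et)$ when $\sigma_1=1$.
\item Holomorphy and (i) do not imply \eqref{eq:contour}. Under these two hypotheses alone, the upper and lower bounds with absolute constants are both false (Proposition~\ref{prop:necessary}). The appearance of $L$ is therefore a necessary correction to the statement.
\end{enumerate}
\end{Remark}

The classical theory of spectral methods gives worst-case rates under source conditions \cite{BPR07,BM18}. Bounds for a fixed problem, obtained by splitting the spectrum into a head and a tail, were proved for interpolation and ridge regression in \cite{BLLT20,TB23}. Li, Gan, Shi and Lin \cite{LGSL24} introduced contour integrals to find the exact risk of analytic filters under power-law decay, and \cite{LLS25} adapts their argument to arbitrary spectra.

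Two later works reach weaker regularization than is considered here, under stronger assumptions on the design. Kim, Fu, Bartlett, Lee and Wu \cite{KFBLW26} bound the risk of general filters by combining leave-one-out ideas with divided differences and Schur multipliers. They work with independent coordinates, and their lower bounds for gradient descent and principal component regression hold in expectation, for symmetric designs. Cheng \cite{Che26} derives deterministic equivalents for analytic filters from Cauchy's formula, assuming independent coordinates or convex concentration. We know of no earlier proof of the theorems below for general sub-Gaussian designs, other than that of the upper bound in \cite{LLS25}.

\begin{framed}
\centering
The aim of this paper is to derive both bounds of \cite{LLS25} from one decomposition of the error, using only linear algebra, one-variable calculus and standard concentration inequalities.
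\end{framed}

\subsection{Structure of this paper and Notation}
Section~\ref{sec:FSD} gives the decomposition, Section~\ref{sec:main} the results and Section~\ref{sec:concl} some concluding remarks. The complete proof occupies Sections~\ref{sec:upper} and~\ref{sec:lower}. Section~\ref{sec:aux} justifies Remark~\ref{rem:assumption} and treats the examples; the proof does not depend on it.

We write $\Sigma_t=\Sigma+t^{-1}I_p$ and $\hat\Sigma_t=\hat\Sigma+t^{-1}I_p$. The symbols $\|\cdot\|_\op$, $\|\cdot\|_{HS}$ and $\preceq$ stand for the operator norm, the Hilbert--Schmidt norm and the Loewner order.

\section{The Feature Space Decomposition}\label{sec:FSD}

For $J=\{1,\dots,k\}$, let $V_J$ be the span of $(\ve_j)_{j\in J}$ and $V_{J^c}$ its orthogonal complement. Denote the orthogonal projections onto them by $P_J$ and $P_{J^c}$. Put $\Sigma_J=P_J\Sigma$ and $\bbeta^*_J=P_J\bbeta^*$, and likewise for $J^c$. Negative powers of $\Sigma_J$ are taken on $V_J$.

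In \cite{LLS25} the estimator is projected onto these two spaces and each projection is analysed separately. We split only the signal. Define
\[
M=\frac{\Sigma^{1/2}\varphi_t(\hat\Sigma)\bX^\top}{\sqrt N},\qquad
\vh=\Sigma^{1/2}\psi_t(\Sigma)\bbeta_J^*\in V_J,\qquad
\vtau=\Sigma^{1/2}\bbeta^*_{J^c}\in V_{J^c},\qquad
\vz=\frac{\bX\bbeta^*_{J^c}}{\sqrt N}.
\]
We have $\bbeta^*-\hat\bbeta=\psi_t(\hat\Sigma)\bbeta^*-\varphi_t(\hat\Sigma)\bX^\top\bxi/N$ and $\Sigma^{1/2}\psi_t(\hat\Sigma)\bbeta^*_{J^c}=\vtau-M\vz$. Therefore
\begin{equation}\label{eq:decomp}
\Sigma^{1/2}(\bbeta^*-\hat\bbeta)=\vw-\frac{M\bxi}{\sqrt N}+\vdelta,
\qquad\text{where}\quad
\begin{cases}
\vw=\vh+\vtau-M\vz,\\
\vdelta=\Sigma^{1/2}\big(\psi_t(\hat\Sigma)-\psi_t(\Sigma)\big)\bbeta_J^*.
\end{cases}
\end{equation}
We will see that $\|\vw\|_2$ is of order $\|\vh\|_2+\|\vtau\|_2$, that $\|M\|_{HS}^2$ is of order $k+t^2\Tr(\Sigma_{J^c}^2)$, and that $\vdelta$ is a remainder. Only $\vdelta$ involves the smoothness of the filter.

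\section{Main Results}\label{sec:main}

\begin{Assumption}\label{ass:design}
We have $\|\Sigma\|_\op\le1$, and there is a constant $K$ such that $\|\langle X,\vv\rangle\|_{L^q}\le K\sqrt q\,\|\langle X,\vv\rangle\|_{L^2}$ for all $\vv\in\bR^p$ and $q\ge2$.
\end{Assumption}

\begin{Definition}[\cite{LLS25}]
For $b>0$, the \emph{estimation dimension} is $k^*=\min\{k\in\{1,\dots,p\}:\sigma_{k+1}\le bt^{-1}\}$. With $J_*=\{1,\dots,k^*\}$, the \emph{rate} is
\[
r(V_{J_*},V_{J_*^c})=\norm{\Sigma_{J_*}^{1/2}\psi_t(\Sigma)\bbeta^*_{J_*}}_2+\norm{\Sigma_{J_*^c}^{1/2}\bbeta^*_{J_*^c}}_2+\sigma_\xi\sqrt{\frac{k^*}N}+\sigma_\xi t\sqrt{\frac{\Tr(\Sigma_{J_*^c}^2)}N}.
\]
\end{Definition}

Below, $c$ and $C$ are the positive constants of Lemma~\ref{lem:event}. They depend only on $K$.

\begin{Theorem}[Main result: upper bound]\label{thm:upper}
Suppose that Assumptions~\ref{ass:filter} and~\ref{ass:design} hold, possibly with $c_1=0$. Let $b>0$, and let $0<\square<1/9$ satisfy
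\begin{equation}\label{eq:sample}
\square^2N\ge C\big(\Tr(\Sigma\Sigma_t^{-1})\vee1\big).
\end{equation}
Then, with probability at least $1-e^{-k^*}-e^{-c\square^2N}$,
\[
\norm{\Sigma^{1/2}(\hat\bbeta-\bbeta^*)}_2\le(1+4C_1)\,r(V_{J_*},V_{J_*^c})+2L\,\frac\square t\norm{\Sigma_{J_*}^{-1/2}\bbeta^*_{J_*}}_2 .
\]
\end{Theorem}

\begin{Theorem}[Main result: lower bound]\label{thm:lower}
In the setting of Theorem~\ref{thm:upper}, suppose that $c_1>0$ and $b\le\min\{1,(4C_1)^{-2}\}$. Put
\[
c_2=\frac13\min\Big\{\frac1{3+4C_1},\frac{c_1b}8\Big\},\qquad c_3=\frac{c_2^2}{18C_1^2}.
\]
Then, with probability at least $1-2e^{-c_3k^*}-e^{-c\square^2N}$,
\[
\norm{\Sigma^{1/2}(\hat\bbeta-\bbeta^*)}_2\ge c_2\,r(V_{J_*},V_{J_*^c})-2L\,\frac\square t\norm{\Sigma_{J_*}^{-1/2}\bbeta^*_{J_*}}_2 .
\]
\end{Theorem}

A union bound gives the matching estimate.

\begin{Corollary}\label{cor}
In the setting of Theorem~\ref{thm:lower}, suppose that $4L(\square/t)\|\Sigma_{J_*}^{-1/2}\bbeta^*_{J_*}\|_2\le c_2\,r(V_{J_*},V_{J_*^c})$. Then, with probability at least $1-3e^{-c_3k^*}-2e^{-c\square^2N}$,
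\[
\frac{c_2}2\,r(V_{J_*},V_{J_*^c})\le\norm{\Sigma^{1/2}(\hat\bbeta-\bbeta^*)}_2\le(2+4C_1)\,r(V_{J_*},V_{J_*^c}).
\]
\end{Corollary}

\paragraph{Contribution to the statements.} The rate, the remainder and the form of the probability bounds are those of \cite{LLS25}. Two hypotheses made there are not needed: the restriction $\square\lesssim1/\log(et)$, and the independence and centering of the coordinates of $X$ in the lower bound. As in \cite{LLS25}, whose estimates contain the factor $(1+b)/b$, the number $b$ is regarded as a fixed constant.

\paragraph{Contribution to the proof.} Three parts of the original argument are replaced.
\begin{enumerate}
\item There, the plug-in bias on $V_J$ is cut into three terms. Two of them are contour integrals, and one of these costs a factor $\log(et)$. The component of $\vdelta$ in $V_{J^c}$ is bounded by one more contour integral. Here Lemma~\ref{lem:perturb} bounds all of $\vdelta$ at once.
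\item There, the component in $V_{J^c}$ also requires a Dvoretzky--Milman estimate. Here it is controlled by the matrix inequality \eqref{eq:MM}, which serves for $V_J$ as well.
\item There, the lower bound on the variance is imported from \cite{TB23}, and this is the step that requires independence. (The kernel section of \cite{LLS25} avoids independence by a longer argument with frames and interlacing.) Here it follows from the pointwise inequality \eqref{eq:pointwise}.
\end{enumerate}
The operator norm event in Lemma~\ref{lem:event} and the comparison of $\varphi_t$ with the ridge filter are taken from \cite{LLS25} and are standard. The method of Lemma~\ref{lem:perturb}, which writes a difference of matrix functions through a divided difference and then separates the variables, comes from the theory of double operator integrals \cite{BS03,AP16}. Its use for spectral filters appears already in \cite{KFBLW26}. The quantity $\Tr(\Sigma^2\Sigma_t^{-2})$ in Lemma~\ref{lem:varlower} is the second-order effective dimension used in \cite{HKZ14}.

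\section{Conclusions}\label{sec:concl}

The distribution of $X$ enters the proof only through the event $\Omega_t$ defined below. Both theorems therefore hold for any design, with $\bP(\Omega_t^c)$ in place of $e^{-c\square^2N}$. We have not treated the separate results of \cite{LLS25} on principal component regression and on misspecified kernel regression.

\section{Proof of the upper bound in Theorem~\ref{thm:upper}}\label{sec:upper}

From now on $k=k^*$, $J=J_*$ and $r=r(V_{J_*},V_{J_*^c})$, so that
\[
r=\|\vh\|_2+\|\vtau\|_2+\frac{\sigma_\xi}{\sqrt N}\Big(\sqrt k+t\sqrt{\Tr(\Sigma_{J^c}^2)}\Big).
\]
We use three standard facts.
\begin{itemize}
\item[(F1)] \emph{Sample covariance} \cite[Theorem~9]{KL17}. Let $Y_1,\dots,Y_N$ be i.i.d.\ vectors satisfying the moment condition of Assumption~\ref{ass:design}, and suppose that $S=\bE Y_1Y_1^\top$ has norm at most $1$. There is $C_K\ge1$ such that, whenever $\Tr(S)\vee1\le\zeta\le N$, we have $\|N^{-1}\sum_iY_iY_i^\top-S\|_\op\le C_K\sqrt{\zeta/N}$ with probability at least $1-e^{-\zeta}$. (The reference assumes centered vectors. Multiplying each $Y_i$ by an independent random sign reduces to that case.)
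\item[(F2)] \emph{Bernstein's inequality} \cite[Section~2.8]{Ver18}. Let $Z_1,\dots,Z_N\ge0$ be i.i.d.\ with $\|Z_1\|_{L^q}\le Aq\,\bE Z_1$ for all $q\ge1$. Then $|N^{-1}\sum_iZ_i-\bE Z_1|\le\frac12\bE Z_1$ with probability at least $1-2e^{-c_AN}$, where $c_A>0$ depends only on $A$.
\item[(F3)] \emph{Gaussian concentration} \cite[Theorems~3.20 and~5.6]{BLM13}. Let $F$ be an $\ell$-Lipschitz function of a standard Gaussian vector. Then $\operatorname{Var}F\le\ell^2$, and for $\zeta>0$ each of the events $F>\bE F+\ell\zeta$ and $F<\bE F-\ell\zeta$ has probability at most $e^{-\zeta^2/2}$.
\end{itemize}

\subsection{The event \texorpdfstring{$\Omega_t$}{Omega t}}

Let $\Omega_t$ be the event on which
\begin{gather}
\norm{\Sigma_t^{-1/2}(\hat\Sigma-\Sigma)\Sigma_t^{-1/2}}_\op\le\square,\label{eq:op}\\
\tfrac12\Tr(Q\Sigma)\le\Tr(Q\hat\Sigma)\le2\Tr(Q\Sigma)\quad\text{for }Q\in\big\{\bbeta^*_{J^c}(\bbeta^*_{J^c})^\top,\ \Sigma_{J^c},\ \Sigma\Sigma_t^{-2}\big\}.\label{eq:tr}
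\end{gather}

\begin{Lemma}\label{lem:event}
There are $c,C>0$, depending only on $K$, such that \eqref{eq:sample} implies $\bP(\Omega_t^c)\le e^{-c\square^2N}$.
\end{Lemma}
\begin{proof}
For \eqref{eq:op}, apply (F1) with $Y_i=\Sigma_t^{-1/2}X_i$, $S=\Sigma\Sigma_t^{-1}$ and $\zeta=\square^2N/C_K^2$. For \eqref{eq:tr}, write $Q=\sum_l\vv_l\vv_l^\top$. The triangle inequality gives
\[
\|X^\top QX\|_{L^q}\le\sum_l\|\langle X,\vv_l\rangle\|_{L^{2q}}^2\le2K^2q\Tr(Q\Sigma),
\]
so (F2) applies to $Z_i=X_i^\top QX_i$. Altogether $\bP(\Omega_t^c)\le7e^{-2c\square^2N}$ for some $c=c(K)$. The factor $7$ is absorbed when $C$ is large.
\end{proof}

\emph{Until the end of Section~\ref{sec:lower} we fix a design $\bX$ in $\Omega_t$.} By \eqref{eq:op}, we have $\hat\Sigma\preceq\Sigma+\square\Sigma_t$, so the spectrum of $\hat\Sigma$ lies in $\cI_t$. Also by \eqref{eq:op},
\begin{equation}\label{eq:iso}
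\tfrac12\Sigma_t\preceq\hat\Sigma_t\preceq\tfrac{10}9\Sigma_t .
\end{equation}

\subsection{The remainder \texorpdfstring{$\vdelta$}{delta}}

\begin{Lemma}\label{lem:perturb}
We have
\[
\norm{\hat\Sigma_t^{1/2}\big(\psi_t(\hat\Sigma)-\psi_t(\Sigma)\big)\Sigma_t^{1/2}}_\op\le\frac Lt\norm{\hat\Sigma_t^{-1/2}(\hat\Sigma-\Sigma)\Sigma_t^{-1/2}}_\op .
\]
\end{Lemma}
\begin{proof}
Let $R=t^{-1}\Sigma_t^{-1}$ and $\hat R=t^{-1}\hat\Sigma_t^{-1}$, so that $\psi_t(\Sigma)=g_t(R)$ and $\psi_t(\hat\Sigma)=g_t(\hat R)$. Put
\[
H=\hat\Sigma_t^{1/2}(\hat R-R)\Sigma_t^{1/2}=t^{-1}\hat\Sigma_t^{-1/2}(\Sigma-\hat\Sigma)\Sigma_t^{-1/2},\qquad
D(u,v)=\int_0^1g_t'\big(\theta u+(1-\theta)v\big)\,d\theta .
\]
Then $g_t(u)-g_t(v)=(u-v)D(u,v)$ for $u,v\in\cU_t$. We claim that
\begin{equation}\label{eq:identity}
\hat\Sigma_t^{1/2}\big(g_t(\hat R)-g_t(R)\big)\Sigma_t^{1/2}=H\,D(1,R)-\int_{\cU_t}\mathbf 1_{[0,s]}(\hat R)\,H\,\partial_1D(s,R)\,ds .
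\end{equation}
To check this, take eigenvectors $\hat R\vf=u\vf$ and $R\ve=v\ve$, and multiply by $\vf^\top$ on the left and by $\ve$ on the right. The left side becomes $D(u,v)\,\vf^\top H\ve$. The right side becomes $\big(D(1,v)-\int_u^1\partial_1D(s,v)\,ds\big)\vf^\top H\ve$, which is the same number.

In \eqref{eq:identity}, the matrix $\mathbf 1_{[0,s]}(\hat R)$ is an orthogonal projection, and $\|D(1,R)\|_\op\le\sup|g_t'|$. Since $G$ is non-increasing, $|g_t''(\theta s+(1-\theta)v)|\le G(\theta s)$. Hence
\[
\int_{\cU_t}\|\partial_1D(s,R)\|_\op\,ds\le\int_0^1\!\!\int_0^1\theta\,G(\theta s)\,ds\,d\theta\le\int_0^1G(u)\,du .
\]
The norm of \eqref{eq:identity} is therefore at most $L\|H\|_\op$.
\end{proof}

By \eqref{eq:iso}, both $\Sigma^{1/2}\hat\Sigma_t^{-1/2}$ and $\hat\Sigma_t^{-1/2}\Sigma_t^{1/2}$ have norm at most $\sqrt2$. Lemma~\ref{lem:perturb} and \eqref{eq:op} then give
\begin{equation}\label{eq:delta}
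\|\vdelta\|_2\le\sqrt2\cdot\frac Lt\sqrt2\,\square\cdot\norm{\Sigma_t^{-1/2}\bbeta_J^*}_2\le2L\,\frac\square t\norm{\Sigma_J^{-1/2}\bbeta^*_J}_2 .
\end{equation}

\subsection{Upper bounds on \texorpdfstring{$M$ and $\vw$}{M and w}}

We have $MM^\top=\Sigma^{1/2}\hat\Sigma\varphi_t^2(\hat\Sigma)\Sigma^{1/2}$. By Assumption~\ref{ass:filter}(i), $x\varphi_t^2(x)\le C_1^2\min\{(x+t^{-1})^{-1},t^2x\}$ on $\cI_t$. With \eqref{eq:iso}, this yields
\begin{equation}\label{eq:MM}
MM^\top\preceq2C_1^2\,\Sigma\Sigma_t^{-1}\qquad\text{and}\qquad MM^\top\preceq C_1^2t^2\,\Sigma^{1/2}\hat\Sigma\Sigma^{1/2}.
\end{equation}
The first inequality and $\sigma_{k+1}\le bt^{-1}$ give
\begin{equation}\label{eq:Mop}
\|M\|_\op^2\le2C_1^2\qquad\text{and}\qquad\|P_{J^c}M\|_\op^2\le2C_1^2b .
\end{equation}
Take the trace of the first inequality on $V_J$ and of the second on $V_{J^c}$. By \eqref{eq:tr},
\begin{equation}\label{eq:MHS}
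\|M\|_{HS}^2\le2C_1^2k+C_1^2t^2\Tr(\Sigma_{J^c}\hat\Sigma)\le2C_1^2\big(k+t^2\Tr(\Sigma_{J^c}^2)\big).
\end{equation}
Finally, \eqref{eq:tr} gives $\|\vz\|_2^2\le2\|\vtau\|_2^2$. By \eqref{eq:Mop},
\begin{equation}\label{eq:Mz}
\|M\vz\|_2\le2C_1\|\vtau\|_2\qquad\text{and}\qquad\|P_{J^c}M\vz\|_2\le2C_1\sqrt b\,\|\vtau\|_2 .
\end{equation}
In particular, $\|\vw\|_2\le\|\vh\|_2+(1+2C_1)\|\vtau\|_2$.

\subsection{End of the proof of Theorem~\ref{thm:upper}}

Let $F=\|\vw-M\bxi/\sqrt N\|_2$. By \eqref{eq:decomp}, the error $\|\Sigma^{1/2}(\hat\bbeta-\bbeta^*)\|_2$ differs from $F$ by at most $\|\vdelta\|_2$, which is bounded in \eqref{eq:delta}. For both theorems it remains to estimate $F$. Its second moment with respect to $\bxi$ is
\[
\rho^2=\|\vw\|_2^2+\frac{\sigma_\xi^2}N\|M\|_{HS}^2 .
\]
By \eqref{eq:Mop}, $F$ is an $\ell$-Lipschitz function of a standard Gaussian vector, with $\ell=C_1\sigma_\xi\sqrt{2/N}$. So (F3) gives $\rho-\ell\le\bE_{\bxi}F\le\rho$ and, for $\zeta>0$,
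\begin{equation}\label{eq:gauss}
\bP_{\bxi}\big(F>\rho+\zeta\ell\big)\le e^{-\zeta^2/2},\qquad
\bP_{\bxi}\big(F<\rho-(1+\zeta)\ell\big)\le e^{-\zeta^2/2}.
\end{equation}
Take $\zeta=\sqrt{2k}$. By \eqref{eq:MHS} and the bound on $\|\vw\|_2$, with probability at least $1-e^{-k}$,
\[
F\le\|\vw\|_2+\frac{\sigma_\xi}{\sqrt N}\|M\|_{HS}+2C_1\sigma_\xi\sqrt{\frac kN}\le(1+4C_1)\,r .
\]
Together with Lemma~\ref{lem:event}, this proves Theorem~\ref{thm:upper}.\qed

\section{Proof of the lower bound in Theorem~\ref{thm:lower}}\label{sec:lower}

\subsection{A lower bound for the bias term}

Since $\vh\in V_J$ and $2C_1\sqrt b\le1/2$, the second bound in \eqref{eq:Mz} gives
\[
\|\vw\|_2\ge\|P_{J^c}\vw\|_2=\|\vtau-P_{J^c}M\vz\|_2\ge\tfrac12\|\vtau\|_2 .
\]
Next, $\vh=P_J(\vw+M\vz)$, so $\|\vh\|_2\le\|\vw\|_2+2C_1\|\vtau\|_2\le(1+4C_1)\|\vw\|_2$. Adding the two estimates,
\begin{equation}\label{eq:wlower}
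\|\vh\|_2+\|\vtau\|_2\le(3+4C_1)\|\vw\|_2 .
\end{equation}

\subsection{A lower bound for the variance term}

\begin{Lemma}\label{lem:varlower}
We have $\|M\|_{HS}^2\ge\frac{c_1^2}8\Tr(\Sigma^2\Sigma_t^{-2})$.
\end{Lemma}
\begin{proof}
We claim that every unit eigenvector $\vf$ of $\hat\Sigma$, with eigenvalue $x$, satisfies
\begin{equation}\label{eq:pointwise}
\vf^\top\Sigma\Sigma_t^{-2}\vf\le\frac{4\,\vf^\top\Sigma\vf}{(x+t^{-1})^2}.
\end{equation}
If $x\le t^{-1}$, this follows from $\Sigma\Sigma_t^{-2}\preceq t^2\Sigma$. If $x>t^{-1}$, then \eqref{eq:iso} gives
\[
\vf^\top\Sigma\Sigma_t^{-2}\vf\le\vf^\top\Sigma_t^{-1}\vf\le\frac{10}{9(x+t^{-1})}
\qquad\text{and}\qquad
\vf^\top\Sigma\vf\ge\tfrac9{10}(x+t^{-1})-t^{-1}\ge\tfrac25(x+t^{-1}),
\]
and \eqref{eq:pointwise} follows because $10/9\le8/5$.

Now sum over an orthonormal basis of eigenvectors $\vf_i$ of $\hat\Sigma$, with eigenvalues $x_i$. Assumption~\ref{ass:filter}(i), \eqref{eq:pointwise} and \eqref{eq:tr} give
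\[
\|M\|_{HS}^2=\sum_ix_i\varphi_t^2(x_i)\,\vf_i^\top\Sigma\vf_i
\ge\frac{c_1^2}4\sum_ix_i\,\vf_i^\top\Sigma\Sigma_t^{-2}\vf_i
=\frac{c_1^2}4\Tr(\Sigma\Sigma_t^{-2}\hat\Sigma)
\ge\frac{c_1^2}8\Tr(\Sigma^2\Sigma_t^{-2}).\qedhere
\]
\end{proof}

\subsection{End of the proof of Theorem~\ref{thm:lower}}

Put $\zeta=c_2\sqrt k/(3C_1)$, so that $\zeta^2/2=c_3k$. If $\zeta<1$, then $2e^{-c_3k}>1$ and there is nothing to prove. So assume $\zeta\ge1$. Since $c_2\le C_1$, this forces $k\ge2$, and the minimality of $k$ gives $\sigma_k>bt^{-1}\ge\sigma_{k+1}$.

As $b\le1$, the ratio $\sigma_j/(\sigma_j+t^{-1})$ is at least $b/2$ for $j\le k$, and at least $bt\sigma_j/2$ for $j>k$. By Lemma~\ref{lem:varlower},
\[
\|M\|_{HS}^2\ge\frac{c_1^2b^2}{32}\big(k+t^2\Tr(\Sigma_{J^c}^2)\big)\ge\Big(\frac{c_1b}8\Big)^2\Big(\sqrt k+t\sqrt{\Tr(\Sigma_{J^c}^2)}\Big)^2 .
\]
Combining this with \eqref{eq:wlower},
\[
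\rho\ge\frac1{\sqrt2}\Big(\|\vw\|_2+\frac{\sigma_\xi}{\sqrt N}\|M\|_{HS}\Big)\ge\frac{3c_2}{\sqrt2}\,r\ge2c_2r .
\]
On the other hand, $(1+\zeta)\ell\le2\zeta\ell\le c_2\sigma_\xi\sqrt{k/N}\le c_2r$. By \eqref{eq:gauss}, $F\ge c_2r$ with probability at least $1-e^{-c_3k}$. Theorem~\ref{thm:lower} now follows from \eqref{eq:decomp}, \eqref{eq:delta} and Lemma~\ref{lem:event}.\qed

\section{Auxiliary results}\label{sec:aux}

\subsection{The filters of Example~\ref{ex}}\label{sec:examples}

Ridge regression satisfies Assumption~\ref{ass:filter} with $c_1=C_1=L=1$. We treat gradient descent and gradient flow together, setting $\eta=1$ for the latter. On $\cI_t\subset[0,3]$,
\[
\frac{\eta tx}{1+tx}\le1-e^{-\eta tx}\le1-\psi_t(x)\le\min\{1,tx\}\le\frac{2tx}{1+tx}.
\]
This is (i) with $c_1=\eta$ and $C_1=2$. Also $|\psi_t^{(j)}(x)|\le t^je^{-\eta tx}$ for $j=1,2$; for gradient descent this uses $\eta\le1-\eta x$. With $y=1+tx=1/u$, the chain rule gives
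\[
g_t'(u)=-\frac{y^2}t\psi_t'(x),\qquad g_t''(u)=\frac{y^4}{t^2}\psi_t''(x)+\frac{2y^3}t\psi_t'(x).
\]
Hence (ii) holds with a constant function $G$ and $L=4\sup_{y\ge1}y^4e^{-\eta(y-1)}$.

\subsection{The contour estimate implies Assumption~\ref{ass:filter}(ii)}\label{sec:contour}

The contour $\cC_t$ of \cite{LLS25} consists of the two segments from $-1/(2t)$ to $\sigma_1\pm5(\sigma_1+t^{-1})i$, and of the right half of the circle with centre $\sigma_1$ and radius $5(\sigma_1+t^{-1})$.

\begin{Proposition}\label{prop:contour}
Let $\psi_t$ be holomorphic on a neighbourhood of the closed region bounded by $\cC_t$. Then Assumption~\ref{ass:filter}(ii) holds with $L=60\,t\oint_{\cC_t}|\psi_t(z)|\,|dz|$.
\end{Proposition}
\begin{proof}
Let $x\in\cI_t$ and $z\in\cC_t$. The two segments have slope at least $5$ in absolute value, so on them $|z-x|\ge\frac5{\sqrt{26}}(x+\frac1{2t})$. On the half circle, $|z-x|\ge4(\sigma_1+t^{-1})$. In both cases $|z-x|\ge(x+t^{-1})/3$.

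Put $u=1/(1+tx)$ and $\omega=1+tz$. Then $\omega u-1=(z-x)/(x+t^{-1})$, so $|\omega u-1|\ge1/3$ and $1+|\omega|u\le2+|\omega u-1|\le7|\omega u-1|$. Cauchy's formula reads
\[
g_t(u)=\frac t{2\pi i}\oint_{\cC_t}\frac{u\,\psi_t(z)}{\omega u-1}\,dz .
\]
The first two derivatives of $u/(\omega u-1)$ are $-(\omega u-1)^{-2}$ and $2\omega(\omega u-1)^{-3}$. Therefore
\[
|g_t'(u)|\le\frac{9t}{2\pi}\oint_{\cC_t}|\psi_t(z)|\,|dz|,\qquad
|g_t''(u)|\le G(u):=\frac{7^3t}{2\pi}\oint_{\cC_t}\frac{2|\omega|}{(1+|\omega|u)^3}|\psi_t(z)|\,|dz| .
\]
The function $G$ is non-increasing, $\int_0^12|\omega|(1+|\omega|u)^{-3}du\le1$, and $(9+7^3)/(2\pi)<60$.
\end{proof}

\subsection{A quantitative condition on the filter is necessary}

\begin{Proposition}\label{prop:necessary}
Suppose that Assumption~\ref{ass:filter}(ii) is replaced by holomorphy of $\varphi_t$ on a neighbourhood of the closed region bounded by $\cC_t$. Then neither Theorem~\ref{thm:upper} nor Theorem~\ref{thm:lower} holds with constants depending only on $K,c_1,C_1,b$. This remains so for Gaussian designs and under the restriction $\square\lesssim1/\log(et)$.
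\end{Proposition}
\begin{proof}
Take $X\sim\mathcal N(0,I_p)$, $\|\bbeta^*\|_2=1$, $\sigma_\xi=1$ and $t>b$. Then $k^*=p$, the rate is $r=|\psi_t(1)|+\sqrt{p/N}$, and the remainder is a constant multiple of $\square/t$. For $m>0$ and $\{a,a'\}=\{\frac12,1+t^{-1}\}$, let
\[
\varphi_t(x)=\frac{a+(a'-a)e^{-m(x-1)^2}}{x+t^{-1}} .
\]
This filter is holomorphic away from $-t^{-1}$, and it satisfies (i) on $\bR_+$ with $c_1=1/2$ and $C_1=2$. Moreover $\psi_t(1)=1-a'/(1+t^{-1})$ for every $m$.

Almost surely, $1$ is not an eigenvalue of $\hat\Sigma$. So $\hat\bbeta\to a\hat\Sigma_t^{-1}\bX^\top\vy/N$ as $m\to\infty$. As $N\to\infty$, this limit tends to $a\bbeta^*/(1+t^{-1})$ in probability.

Fix $p$ and $t$ large, and any admissible $\square$. Choose $N$ large, and then $m$ large. The probabilities claimed in the two theorems exceed $1/2$ and the remainder is as small as we wish. With probability at least $3/4$, the error is as close as we wish to $1-a/(1+t^{-1})$.

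If $a=1/2$, then $1-a/(1+t^{-1})>1/2$ while $r=\sqrt{p/N}$, and the upper bound fails. If $a'=1/2$, then $1-a/(1+t^{-1})=0$ while $r>1/2$, and the lower bound fails.
\end{proof}

\begin{thebibliography}{KFBLW26}

\bibitem[AP16]{AP16} A.~B. Aleksandrov and V.~V. Peller. Operator Lipschitz functions. \emph{Russian Mathematical Surveys}, 71(4), 2016. arXiv:1611.01593.

\bibitem[BLLT20]{BLLT20} P.~L. Bartlett, P.~M. Long, G.~Lugosi and A.~Tsigler. Benign overfitting in linear regression. \emph{Proceedings of the National Academy of Sciences}, 117(48), 2020.

\bibitem[BLM13]{BLM13} S.~Boucheron, G.~Lugosi and P.~Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.

\bibitem[BM18]{BM18} G.~Blanchard and N.~M\"ucke. Optimal rates for regularization of statistical inverse learning problems. \emph{Foundations of Computational Mathematics}, 18, 2018.

\bibitem[BPR07]{BPR07} F.~Bauer, S.~Pereverzev and L.~Rosasco. On regularization algorithms in learning theory. \emph{Journal of Complexity}, 23(1), 2007.

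\bibitem[BS03]{BS03} M.~S. Birman and M.~Solomyak. Double operator integrals in a Hilbert space. \emph{Integral Equations and Operator Theory}, 47:131--168, 2003.

\bibitem[Che26]{Che26} C.~Cheng. Dimension-free spectral laws and the risk of spectral filters. arXiv:2611.21254, 2026.

\bibitem[HKZ14]{HKZ14} D.~Hsu, S.~M. Kakade and T.~Zhang. Random design analysis of ridge regression. \emph{Foundations of Computational Mathematics}, 14, 2014.

\bibitem[KFBLW26]{KFBLW26} J.~Kim, H.~Fu, P.~Bartlett, J.~D. Lee and J.~Wu. Principal component regression dominates all monotone spectral filters for linear regression. arXiv:2609.39440, 2026.

\bibitem[KL17]{KL17} V.~Koltchinskii and K.~Lounici. Concentration inequalities and moment bounds for sample covariance operators. \emph{Bernoulli}, 23(1):110--133, 2017.

\bibitem[LGSL24]{LGSL24} Y.~Li, W.~Gan, Z.~Shi and Q.~Lin. Generalization error curves for analytic spectral algorithms under power-law decay. arXiv:2401.01599, 2024.

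\bibitem[LLS25]{LLS25} G.~Lecu\'e, Z.~Li and Z.~Shang. Sharp convergence rates for spectral methods via the feature space decomposition method. arXiv:2512.14473, 2025.

\bibitem[TB23]{TB23} A.~Tsigler and P.~L. Bartlett. Benign overfitting in ridge regression. \emph{Journal of Machine Learning Research}, 24, 2023.

\bibitem[Ver18]{Ver18} R.~Vershynin. \emph{High-Dimensional Probability}. Cambridge University Press, 2018.

\end{thebibliography}
\end{document}
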